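\documentclass[preprint,11pt]{elsarticle}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Complete Synchronization by Parameter Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a slave system whose parameter is switched between two values, once per time step $h$ and according to the sign of a measured quantity, follows a periodic or chaotic master for all time, with no lag and with an error of the optimal order $h$. The condition for this holds for almost every system and, under a mild nondegeneracy assumption, is also necessary. Two examples are treated. For the Lorenz system an explicit rule works uniformly up to the singular axis, without knowledge of the master's parameter, which it recovers. For the Rabinovich--Fabrikant system the condition reduces to a test at the equilibria.
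\end{abstract}

\maketitle

\section{Introduction}

Most synchronization methods act on the slave system by adding a coupling term or by replacing one of its variables (see e.g. \cite{pc,bocc}). Danca and Kuznetsov \cite{dk} proposed to use only the Parameter Switching (PS) algorithm. It applies to the initial value problem (IVP)
\begin{equation}\label{ivp}
\dot x=f(x)+pAx,\qquad x(0)=x_0\in\R^n,
\end{equation}
with a real parameter $p$ and a constant matrix $A$. The basic example is the Lorenz system
\begin{equation}\label{lorenz}
\dot x_1=\sigma(x_2-x_1),\qquad \dot x_2=x_1(p-x_3)-x_2,\qquad \dot x_3=x_1x_2-\beta x_3,
\end{equation}
where $\sigma,\beta>0$ and $Ax=(0,x_1,0)^\top$.

The master runs at $p=p^*$, while the slave can use only the values in a finite set $\mathcal P_N=\{p_1,\dots,p_N\}$. In \cite{dk} the slave holds each $p_i$ for $m_i$ steps of length $h$, periodically, with
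\begin{equation}\label{mean}
p^*=\frac{\sum_i m_ip_i}{\sum_i m_i}.
\end{equation}
For close initial conditions, simulations in \cite{dk} indicate lag synchronization of stable cycles. For chaotic motions the attractors are compared as sets, and the relation between the trajectories is left open. The error bounds known for the algorithm \cite{mao,df,dkc} are of order $h$ on a finite interval and grow exponentially with its length. The long-time statements in \cite{df,dkc} concern invariant sets, not a prescribed trajectory.

The idea of synchronizing chaotic orbits by feedback on a parameter is due to Lai and Grebogi \cite{lg}, who used small real-valued perturbations and illustrated the method numerically. Sampled sign rules with finitely many input values are known to stabilize a neighbourhood of an equilibrium in linear and switched affine systems \cite{hf,hff}; see also \cite{hb}, and \cite{katz} for Lipschitz nonlinearities. Synchronization with recovery of the Lorenz parameters was proved in \cite{carl}, using an additive coupling.

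We keep the slave of \cite{dk}, but choose the next value of $p$ from the sign of a measured quantity. Any two values on opposite sides of $p^*$ suffice, however close together. We prove the following.
\begin{itemize}
\item The error decays exponentially to $O(h)$ and stays there, with no lag, on every compact invariant set satisfying a condition on the adjoint equation. The order $h$ is optimal. If $Ax(t)\neq0$ for almost all $t$, the condition is necessary for any switching rule whatever (Theorem \ref{main}).
\item Almost every system \eqref{ivp} satisfies the condition along all its bounded orbits (Theorem \ref{generic}).
\item The initial conditions need not be close: they may be any two points attracted by the same $\omega$-limit set (Theorem \ref{global}).
\item The Lorenz attractor violates the condition, because it contains the origin. We nevertheless synchronize every Lorenz orbit off the $x_3$-axis, by an explicit rule that receives one scalar signal and does not contain $p^*$ (Theorem \ref{thlor}).
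\item For the Rabinovich--Fabrikant system the condition holds on every compact invariant set without equilibria (Theorem \ref{thrf}).
\end{itemize}
We also show by an exact example that under periodic switching the lag can drift without bound, even on a stable cycle.

Section 2 sets up the algorithm and proves three lemmas. Section 3 contains the synchronization theorems and the two applications. Section 4 concludes.

\section{Parameter Switching algorithm with feedback}

Write $F(x)=f(x)+p^*Ax$ and $t_k=kh$. The master and the slave are
\begin{equation}\label{ms}
\dot x=F(x),\qquad \dot y=f(y)+p(t)Ay,
\end{equation}
where the \emph{switching sequence} $p(t)\in\mathcal P_N$ is constant on each $[t_k,t_{k+1})$. The error is $e=y-x$. The smallest and largest elements of $\mathcal P_N$ are $p_{\min}$ and $p_{\max}$. Given a function $s(t)$, the \emph{sign rule} for $s$ is
\begin{equation}\label{rule}
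p(t)=\begin{cases}p_{\min},&s(t_k)>0,\\ p_{\max},&s(t_k)\le0,\end{cases}\qquad t_k\le t<t_{k+1}.
\end{equation}
Norms are Euclidean, inequalities between symmetric matrices are inequalities of quadratic forms, and $C$ denotes constants independent of $h$ that may change from line to line.

Along a master orbit, consider the adjoint equation
\begin{equation}\label{adj}
\dot\psi=-DF(x(t))^\top\psi .
\end{equation}
We call a solution \emph{blind} on an interval if $\psi^\top Ax=0$ there. To first order, the parameter then has no influence on the component $\psi^\top e$ of the error. Let $K$ be a compact set, positively invariant under the master flow. Our assumptions are the following.

\smallskip
\noindent\textbf{Assumption H1}. $f\in C^2$ and $p_{\min}<p^*<p_{\max}$.

\smallskip
\noindent\textbf{Assumption H2}. Along every master orbit starting in $K$, the only solution of \eqref{adj} that is blind and bounded on $[0,\infty)$ is zero.

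\smallskip
At an equilibrium $x$, H2 is the Hautus test: no left eigenvector of $DF(x)$ whose eigenvalue has nonnegative real part annihilates $Ax$. On a hyperbolic stable cycle, the bounded solutions of \eqref{adj} are the multiples of the periodic one, $\psi_*$. There H2 says that the phase response $\psi_*^\top Ax$ is not identically zero.

We first recall the finite-time estimate (cf. \cite{mao,df}).

\begin{lemma}\label{finite}
Assume H1. Let $x$ exist on $[0,T]$, let $y(0)=x(0)$, and apply the sign rule for $v(t)=\int_0^t(p-p^*)\,d\tau$. Then $|e|\le C_Th$ on $[0,T]$ for small $h$.
\end{lemma}

\begin{proof}
By induction over the steps, $|v|\le(p_{\max}-p_{\min})h$. The function $z=\ee^{-vA}y$ satisfies $\dot z=\ee^{-vA}F(\ee^{vA}z)=F(z)+O(h)$ on bounded sets. Apply Gronwall's inequality.
\end{proof}

\noindent\textbf{Example.} For periodic schemes, such an estimate can fail on $[0,\infty)$ even if a lag is allowed. Take
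\[
f(x)=(1-|x|^2)x+\Omega x,\qquad
\Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
A=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad p^*=0 .
\]
The master runs along the stable unit circle with angular speed $1$. Let the slave start at $y_0\ne0$ and alternate between $p=1$ and $p=-1$, with $0<h<\pi/4$. Its polar angle $\vartheta$ obeys the same equation as for the linear system $\dot y=(\Omega+pA)y$, and $0\le\dot\vartheta\le2$. Since $(\Omega\pm A)^2=0$, the period map of the linear system is $(I+h(\Omega-A))(I+h(\Omega+A))$. It has determinant $1$ and trace $2-4h^2$, so it is conjugate to the rotation by $2\arcsin h$. The angle gained in one period lies in $[0,\pi)$, and therefore
\[
\vartheta(t)=\frac{\arcsin h}{h}\,t+O(1).
\]
The lag thus grows linearly, at the rate $h^2/6+O(h^4)$. The two vectors point in opposite directions at arbitrarily late times, so $\limsup_{t\to\infty}|y(t+\tau)-x(t)|\ge1$ for every $\tau$. This cycle satisfies H2, since $\psi_*^\top Ax=-\sin2t$ along $x=(\cos t,\sin t)$. Feedback will therefore remove the drift.

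\smallskip
The next lemma produces the switching function. It adapts the weak observability inequality of \cite{twx} and the Gramian construction of \cite{mwy}; for stabilization of linear systems over a compact flow see \cite{jn}.

\begin{lemma}\label{gram}
Assume H1 and H2. There are $T,c>0$ and a compact neighbourhood $U$ of $K$ such that, along master orbits starting in $U$, all solutions of \eqref{adj} satisfy
\begin{equation}\label{obs}
2|\psi(0)|^2\le|\psi(T)|^2+c\int_0^T(\psi^\top Ax)^2dt .
\end{equation}
Define the symmetric matrix $Q(x_0)$ by
\[
\psi(0)^\top Q(x_0)\psi(0)=\int_0^T\big[|\psi|^2+c(T-t)(\psi^\top Ax)^2\big]dt,
\]
and put $P=Q^{-1}$. Then $P$ is $C^1$ and positive definite. On $U$, its derivative $\dot P$ along the master flow satisfies
\begin{equation}\label{ric}
\dot P+P\,DF+DF^\top P\le-P^2+cT\,(PAx)(PAx)^\top .
\end{equation}
\end{lemma}

\begin{proof}
There is $L>0$ such that every solution that is blind on $[0,L]$, along an orbit in $K$, has $\max_{[0,L]}|\psi|\ge2|\psi(0)|$. Otherwise we could let $L\to\infty$ with $|\psi(0)|=1$ and pass to a convergent subsequence of initial data, contradicting H2.

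Let $\psi\ne0$ be blind on $[0,jL]$. Applying the last statement repeatedly, we reach a time in $((j-1)L,jL]$ by which $|\psi|$ has doubled at least $j$ times. Hence $|\psi(jL)|\ge2^j\ee^{-L\max_K|DF|}|\psi(0)|$. Fix $T=jL$ so that this factor is at least $2$.

On the compact set of data with $x_0\in K$, $|\psi(0)|=1$ and $|\psi(T)|^2\le3$, the integral in \eqref{obs} cannot vanish. So for large $c$ the right side of \eqref{obs} is at least $3|\psi(0)|^2$ whenever $x_0\in K$. By continuity, \eqref{obs} holds on a neighbourhood $U$.

Clearly $Q>0$, and $Q$ is $C^1$ because the flow is $C^2$. Differentiate $\psi(t)^\top Q(x(t))\psi(t)$ at $t=0$, once by the product rule and once from the integral. With $\psi_0=\psi(0)$ this gives
\begin{align*}
\psi_0^\top(\dot Q-DF\,Q-Q\,DF^\top)\psi_0
&=|\psi(T)|^2-|\psi_0|^2+c\int_0^T(\psi^\top Ax)^2dt-cT(\psi_0^\top Ax_0)^2\\
&\ge|\psi_0|^2-cT(\psi_0^\top Ax_0)^2 .
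\end{align*}
Multiplying this matrix inequality by $P$ on both sides gives \eqref{ric}.
\end{proof}

The last lemma controls the effect of sampling. A direct estimate of the usual quadratic Lyapunov function gives only an error $O(\sqrt h)$. We measure instead the distance to a segment of length $O(h)$, which absorbs the chattering. The input vector $g$ is allowed to vanish, and the decay rate $\mu$ to change sign.

\begin{lemma}\label{relay}
Given $M,d,\gamma,\lambda>0$, there are $C_0\ge1$ and $\delta_0>0$ with the following property. Let $0<h\le\delta_0$. On an interval $[0,T]$, let $\xi$, $g$ and $P=P^\top>0$ be Lipschitz, let $J,u,w,\mu$ be measurable, and suppose that almost everywhere:
\begin{itemize}
\item[(a)] $\dot\xi=J\xi+ug+hw$ and $|\xi|\le\delta_0$, and $J,u,w,\mu,g,\dot g,P,P^{-1},\dot P$ have norm at most $M$;
\item[(b)] $\dot P+PJ+J^\top P\le-2\mu P+\gamma Pgg^\top P$, and $\int_{t'}^t\mu\ge2\lambda(t-t')-M$ for all $t'\le t$;
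\item[(c)] $s=\xi^\top Pg$ satisfies $u(t)s(t_k)\le-d|s(t_k)|$ for $t_k\le t<t_{k+1}$.
\end{itemize}
Then $|\xi(t)|\le C_0(\ee^{-\lambda t}|\xi(0)|+h)$ on $[0,T]$.
\end{lemma}

\begin{proof}
Take $\delta_0\le1$ with $\gamma M^2\delta_0\le2d$. Below, $C$ depends only on $M,d,\gamma,\lambda$. Put $G=g^\top Pg$ and
\[
W(t)=\min_{|v|\le Mh}(\xi-vg)^\top P(\xi-vg).
\]
Let $v$ be a minimizer and $\eta=\xi-vg$. Then $|\xi|\le C(\sqrt W+h)$, and minimizing the quadratic in $v$ gives
\[
\tilde s:=\eta^\top Pg=\operatorname{sgn}(s)\max\{|s|-MhG,\,0\}.
\]
We claim that
\begin{equation}\label{sign}
u\tilde s\le-d|\tilde s|+Ch(|\xi|+h).
\end{equation}
Let $t_k\le t<t_{k+1}$. If $s(t)s(t_k)>0$, the claim follows from (c). Otherwise $|s(t)|\le|s(t)-s(t_k)|$. Now $\dot s=uG+O(|\xi|+h)$, and $\xi$ and $G$ have Lipschitz constant at most $C$. Hence
\[
|s(t)|\le MhG(t)+Ch(|\xi(t)|+h).
\]
So $|\tilde s|\le Ch(|\xi|+h)$, and \eqref{sign} holds again.

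The function $W$ is Lipschitz. With $v$ frozen at its value at time $t$, the quadratic expression bounds $W$ from above and equals it at $t$. So at almost every $t$ the two have the same derivative:
\[
\dot W=\eta^\top(\dot P+PJ+J^\top P)\eta+2u\tilde s+2\eta^\top P\big(v(Jg-\dot g)+hw\big).
\]
By (b) and \eqref{sign},
\[
\dot W\le-2\mu W+\gamma\tilde s^2-2d|\tilde s|+Ch(\sqrt W+h).
\]
Since $|\tilde s|\le|s|\le M^2\delta_0\le2d/\gamma$, the two terms in $\tilde s$ have a nonpositive sum. Young's inequality now gives $\dot W\le-2(\mu-\lambda)W+Ch^2$. By the integral bound in (b), $W(t)\le C(\ee^{-2\lambda t}W(0)+h^2)$, and $W(0)\le M|\xi(0)|^2$.
\end{proof}

\section{Complete synchronization by the PS algorithm}

We call $K$ \emph{PS-synchronizable} if there are $C,\lambda,\delta>0$ such that, whenever $x_0\in K$, $|e(0)|\le\delta$ and $h\le\delta$, some switching sequence gives
\begin{equation}\label{sync}
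|e(t)|\le C\big(\ee^{-\lambda t}|e(0)|+h\big),\qquad t\ge0 .
\end{equation}
The sequence may depend on $x_0$, $y_0$ and $h$ in any way.

\begin{theorem}\label{main}
Assume H1.
\begin{itemize}
\item[(i)] If H2 holds, then $K$ is PS-synchronizable, by the sign rule for
\[
s=(y-x)^\top P(x)Ay,
\]
with $P$ from Lemma \ref{gram}. Moreover, \eqref{sync} holds for every master orbit as long as that orbit stays in $U$.
\item[(ii)] Suppose that along each orbit in $K$ we have $Ax(t)\ne0$ for almost all $t\geq0$. If $K$ is PS-synchronizable, then H2 holds.
\item[(iii)] Let $d_*=\min_i|p_i-p^*|$. For small $h$, every $x_0\in K$, every switching sequence and every $k$,
\[
\max_{[t_k,t_{k+1}]}|e|\ge\tfrac13d_*h|Ax(t_k)|-Ch^2 .
\]
\end{itemize}
\end{theorem}

By (iii), if $p^*\notin\mathcal P_N$ and $Ax\not\equiv0$ on $K$, the term $h$ in \eqref{sync} cannot be replaced by $o(h)$.

\begin{proof}
Put $u=p-p^*$. Then
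\begin{equation}\label{err}
\dot e=Je+uAy,\qquad J=\int_0^1DF(x+\tau e)\,d\tau .
\end{equation}

(i) Choose $\lambda$ with $P\ge6\lambda I$ on $U$, so that $-P^2\le-6\lambda P$. We apply Lemma \ref{relay} with $\xi=e$, $g=Ay$, $w=0$, $\mu=2\lambda$, $\gamma=cT$ and $d=\min\{p_{\max}-p^*,p^*-p_{\min}\}$. Condition (c) is the sign rule. The bounds by $M$ in (a) hold while $x\in U$ and $|e|\le1$. Since $J=DF(x)+O(|e|)$ and $g=Ax+O(|e|)$, inequality \eqref{ric} gives (b) while $|e|\le\delta_1$, for a small $\delta_1\le\delta_0$. So \eqref{sync} holds with $C=C_0$ up to the first time at which $|e|=\delta_1$. If $2C_0\delta<\delta_1$, there is no such time.

(ii) Let $\psi$ be blind on $[0,\infty)$ along an orbit in $K$, with $|\psi(0)|=1$. Take $e(0)=\varepsilon\psi(0)$, $h=\varepsilon^2$, and a sequence satisfying \eqref{sync}. Fix $T>0$ and let $\varepsilon\to0$. Then $e=O(\varepsilon)$, and \eqref{adj} and \eqref{err} give
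\begin{equation}\label{pair}
\psi(T)^\top e(T)=\varepsilon+\int_0^Tu\,\psi^\top Ae\,dt+O(\varepsilon^2).
\end{equation}
To show that the integral is $o(\varepsilon)$ we use Goh's substitution \cite{goh}. Let $I=[t',t'']$ be an interval on which $b=Ax\ne0$, and put $v(t)=\int_{t'}^tu$. From $\dot e=ub+O(\varepsilon)$ we get $u=|b|^{-2}b^\top\dot e+O(\varepsilon)$. An integration by parts gives $v=O(\varepsilon)$ on $I$. For $z=e-vb$, both $z$ and $\dot z$ are $O(\varepsilon)$. Integrating by parts again,
\[
\int_Iu\,\psi^\top Ae\,dt=\int_I\dot v\,\psi^\top Az\,dt+\frac12\int_I\frac{d(v^2)}{dt}\,\psi^\top Ab\,dt=O(\varepsilon^2).
\]
Finitely many disjoint intervals of this kind cover $[0,T]$ up to a set of arbitrarily small measure, and the integrand is uniformly $O(\varepsilon)$. So the integral in \eqref{pair} is $o(\varepsilon)$. Dividing \eqref{pair} by $\varepsilon$ and using \eqref{sync}, we obtain $1\le C\ee^{-\lambda T}|\psi(T)|$ for every $T$. Thus $\psi$ is unbounded.

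(iii) Let $E_k$ be the maximum in question. We may assume $E_k\le1$. Since $u$ is constant on the step, \eqref{err} gives
\[
2E_k\ge|e(t_{k+1})-e(t_k)|\ge d_*h|Ax(t_k)|-Ch(h+E_k).
\]
The claim follows once $Ch\le1$.
\end{proof}

Part (i) also holds if the slave is computed by an explicit Runge--Kutta method with step $h$, as in \cite{dk}. Indeed, the polygon through the computed points satisfies \eqref{ms} up to a residual $O(h)$, which is the term $hw$ in Lemma \ref{relay}.

We show next that H2 is typical. The proof is a jet transversality argument of the kind used for singular trajectories in \cite{bk,cjt}. Here the input field $Ax$ is fixed, and may have many zeros.

\begin{theorem}\label{generic}
Let $f\in C^\infty$, $A\ne0$ and $p^*\in\R$. Let $\mathcal Q$ be the space of polynomial maps $\R^n\to\R^n$ of degree at most $2n$. For Lebesgue almost every $q\in\mathcal Q$, the system with $f+q$ in place of $f$ satisfies H2 on every compact positively invariant set. Hence each of its bounded orbits can be synchronized using any two values $p_{\min}<p^*<p_{\max}$.
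\end{theorem}

\begin{proof}
Let $F$ now include $q$, and write $F_j=D^jF(x)$. Define $g_0=Ax$ and $g_{j+1}=Dg_j\,F-DF\,g_j$. Along solutions of \eqref{adj} we have $\frac{d}{dt}\psi^\top g_j=\psi^\top g_{j+1}$, so a blind solution annihilates every $g_j$. By induction, for $j\ge1$,
\[
g_j=-F_j[F_0,\dots,F_0,Ax]+\text{a polynomial in }x,F_0,\dots,F_{j-1}.
\]
Let $\ell$ be a nonzero row of $A$. In the space of jets $(x,F_0,\dots,F_{2n})$ consider three sets:
\begin{align*}
\Sigma_1&:\quad F_0\ne0,\quad Ax\ne0,\quad \operatorname{rank}(g_1,\dots,g_{2n})<n;\\
\Sigma_2&:\quad F_0\ne0,\quad \ell x=\ell\dot x=\dots=\ell x^{(n)}=0;\\
\Sigma_3&:\quad F_0=0,\quad \det(Ax,F_1Ax,\dots,F_1^{n-1}Ax)=0 .
\end{align*}
The time derivatives in $\Sigma_2$ are taken along the flow. Each set is a finite union of submanifolds of codimension at least $n+1$, for the following reasons.

For $\Sigma_1$, the map $F_j\mapsto F_j[F_0,\dots,F_0,Ax]$ is onto $\R^n$ when $F_0\ne0$ and $Ax\ne0$. By the triangular form above, $(g_1,\dots,g_{2n})$ is a submersion there. The $n\times2n$ matrices of each rank less than $n$ form a manifold of codimension at least $n+1$. For $\Sigma_2$, we have $x^{(j+1)}=F_j[F_0,\dots,F_0]+\dots$, so the $n+1$ equations are triangular in $x,F_0,\dots,F_{n-1}$ and independent. For $\Sigma_3$, the determinant is a nonzero polynomial in $(x,F_1)$, because $A\ne0$.

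The map sending $(x,q)$ to the jet of $F$ at $x$ is a diffeomorphism of $\R^n\times\mathcal Q$ onto the jet space. The preimages of the $\Sigma_i$ therefore have dimension less than $\dim\mathcal Q$, and their projections to $\mathcal Q$ are null sets.

Take $q$ outside these null sets. At an equilibrium, the vectors $g_j=(-F_1)^jAx$ span $\R^n$, since $\Sigma_3$ is avoided. Any other orbit contains a point with $Ax\ne0$, since $\Sigma_2$ is avoided. At that point the $g_j$ span $\R^n$, since $\Sigma_1$ is avoided. So every solution that is blind on $[0,\infty)$ is zero. For the last assertion, apply Theorem \ref{main} to the closure of the forward orbit.
\end{proof}

As in \cite{dk}, let an attractor be an $\omega$-limit set. We now remove the closeness of the initial conditions, by steering the slave along a chain of orbit pieces. The use of recurrence for steering is familiar from targeting \cite{shin} and from control theory \cite{ck}. The additional point here is to arrive at the right place at the right time.

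\begin{theorem}\label{global}
Let $K=\omega(z_0)$ be the $\omega$-limit set of a bounded master orbit, and assume H1 and H2. There is $C$ with the following property. If the orbits of $x_0$ and $y_0$ under $\dot x=F(x)$ both approach $K$, then for all small $h$ some switching sequence gives
\[
\limsup_{t\to\infty}|y(t)-x(t)|\le Ch .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{main}(i), the slave can follow any piece of a master orbit lying in $U$. The piece may start at any time, provided the initial error is at most $\delta/2$, because waiting for the next node $t_k$ changes the error by $O(h)$. Hence there is $T_1$ such that, for small $h$, the error at the end of a piece of duration at least $T_1$ is at most $\delta/4$.

Choose $\bar y\in\omega(y_0)$ and $\bar x\in\omega(x_0)$, and let $B_y$ and $B_x$ be the open balls of diameter $\delta/4$ centred at them. Let $\tau_0$ be a time at which the orbit of $y_0$ is in $B_y$.

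The orbit of $z_0$ eventually stays in $U$, and it visits both balls at arbitrarily late times. So it has a piece $S_1\subset U$ from $B_y$ to $B_x$, of duration $\tau_1\ge T_1$. It also has a piece $S_2\subset U$ from $B_x$ to $B_x$, of duration at least $T_1$. As $B_x$ is open, the duration $\tau$ of $S_2$ can be varied over a nondegenerate interval. The numbers $j\tau$, $j\in\mathbb N$, then cover a half-line. We can therefore choose $j$ and $\tau$ so that, at $T_0=\tau_0+\tau_1+j\tau$, the master is in $B_x$ and stays in $U$ afterwards. None of these choices depends on $h$.

On $[0,\tau_0]$ let the slave follow the orbit of $y_0$, by Lemma \ref{finite}. Then let it follow $S_1$, then $S_2$ repeated $j$ times, and from $T_0$ on the master. For small $h$, each stage ends with an error at most $\delta/4$, and each change of reference adds at most $\delta/4$. So Theorem \ref{main}(i) applies at every stage after the first, and the last stage gives the claim.
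\end{proof}

\vspace{3mm}
\noindent\textbf{Application}

\vspace{3mm}
\noindent\emph{Lorenz system}

For $p^*>1$ the origin of \eqref{lorenz} is unstable and $Ax=0$ there, so H2 fails on any set containing it. The obstruction is real. A slave placed at the origin stays there under every switching sequence, while an arbitrarily close master leaves along the unstable manifold. The remedy is to measure the error relative to the distance from the invariant $x_3$-axis:
\[
r=\sqrt{x_1^2+x_2^2},\qquad E=\frac{\sqrt{e_1^2+e_2^2}}{r}+|e_3| .
\]
For bounded masters, $|e|\le CE$. In the next theorem the master's parameter may be unknown and may vary in time.

\begin{theorem}\label{thlor}
Fix $\sigma,\beta,d,R,Z>0$, a set $\mathcal P_N$, and $\kappa>0$ with
\begin{equation}\label{kappa}
\kappa(\sigma\kappa+\sigma-1)>Z .
\end{equation}
There are $C,\lambda,\delta>0$ with the following property. Let $x$ solve \eqref{lorenz} with a measurable parameter $p^*(t)\in[p_{\min}+d,\,p_{\max}-d]$. Suppose that $r(0)>0$, and that $|x|\le R$ and $|x_3-p^*|\le Z$ for $t\ge0$. Let the slave use the sign rule for
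\begin{equation}\label{slor}
s=y_1\big[(y_2+\kappa y_1)-(x_2+\kappa x_1)\big].
\end{equation}
If $h\le\delta$ and $E(0)\le\delta$, then
\begin{equation}\label{elor}
E(t)\le C\big(\ee^{-\lambda t}E(0)+h\big),\qquad t\ge0 .
\end{equation}
If $p^*$ is constant, the slave recovers it:
\begin{equation}\label{learn}
\left|\frac{\sum_im_i(t)p_i}{\sum_im_i(t)}-p^*\right|\le C\big(\ee^{-\lambda t}E(0)+h\big),\qquad
m_i(t)=\int_t^{t+1}\mathbf 1_{\{p=p_i\}}\frac{y_1^2}{y_1^2+y_2^2}\,d\tau .
\end{equation}
\end{theorem}

Thus the relation \eqref{mean}, which is an input of the periodic scheme, becomes an output. The constants do not depend on how closely the master approaches the origin.

\begin{proof}
\emph{Step 1: the error equation.} Let $X=(x_1,x_2)^\top$, $Y=(y_1,y_2)^\top$, and
\[
B=\begin{pmatrix}-\sigma&\sigma\\p^*-x_3&-1\end{pmatrix},\qquad
S=\begin{pmatrix}1&0\\\kappa&1\end{pmatrix},\qquad u=p-p^*-e_3 .
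\]
Then $\dot X=BX$ and $\dot Y=BY+u\,(0,y_1)^\top$. In particular $r>0$ for all $t$, and $\nu=\dot r/r$ is bounded by $|B|$. The relative error $\xi=S(Y-X)/r$ satisfies exactly
\begin{equation}\label{xi}
\dot\xi=J\xi+ug,\qquad J=SBS^{-1}-\nu I,\qquad g=(0,\,y_1/r)^\top .
\end{equation}
The product $\xi^\top g$ equals the function \eqref{slor} divided by $r^2$. While $|\xi|\le1$ and $|e_3|\le d/2$, the quantities $J$, $u$, $g$ and $\dot g$ are bounded, since $\dot g_2=\sigma(y_2-y_1)/r-\nu y_1/r$. Under the same bounds, condition (c) of Lemma \ref{relay} holds with $P=I$ and with $d/2$ in place of $d$. It remains to verify (b).

\emph{Step 2: the master approaches the axis at a bounded rate.} Let $\Lambda$ be the larger root of $(\Lambda-\sigma)(\Lambda-1)=\sigma Z$. Put $\zeta=\sqrt{Z/\sigma}\,x_1$. Since $|p^*-x_3|\le Z$,
\[
\frac12\frac{d}{dt}(\zeta^2+x_2^2)\ge-\big(\sigma\zeta^2+2\sqrt{\sigma Z}\,|\zeta x_2|+x_2^2\big)\ge-\Lambda(\zeta^2+x_2^2).
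\]
As $\zeta^2+x_2^2$ is comparable to $r^2$, it follows that
\begin{equation}\label{nu}
\int_{t'}^t\nu\,d\tau=\log\frac{r(t)}{r(t')}\ge-\Lambda(t-t')-C .
\end{equation}
Put $\alpha=\sigma(1+\kappa)$. By \eqref{kappa}, $\alpha>\max\{\sigma,1\}$ and $(\alpha-\sigma)(\alpha-1)>\sigma Z$. Hence $\lambda_1:=(\alpha-\Lambda)/4>0$.

\emph{Step 3: the parameter is ineffective only briefly.} The function $\phi=x_1/r$ satisfies $\dot\phi=\sigma(x_2-x_1)/r-\nu\phi$, so $|\dot\phi|\le C$. There is $\phi_0\in(0,1)$ such that, where $|\phi|<\phi_0$, the derivative $\dot\phi$ has the sign of $x_2\neq0$ and $|\dot\phi|\ge\sigma/2$. So $\phi$ is monotone on each component of $\{|\phi|<\phi_0\}$, and each complete passage takes time at least $2\phi_0/C$. At most $C(t-t'+1)$ components therefore meet $[t',t]$.

For $0<\theta\le\phi_0/2$, let $\chi$ be the indicator function of $\{|\phi|<2\theta\}$. Each component contributes at most $8\theta/\sigma$ to its integral. Thus
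\begin{equation}\label{chi}
\int_{t'}^t\chi\,d\tau\le C_1\theta\,(t-t'+1),
\end{equation}
with $C_1$ independent of $\theta$.

\emph{Step 4: condition (b).} The matrix $SBS^{-1}$ is bounded and its upper left entry is $-\alpha$. By Young's inequality there is $C_2>0$ such that
\[
z^\top Jz\le-(\alpha-\lambda_1+\nu)|z|^2+C_2z_2^2,\qquad z\in\R^2 .
\]
Fix $\theta\le\phi_0/2$ with $C_1C_2\theta\le\lambda_1$ and $C_1\theta\le1/4$, and suppose that $|\xi|\le\theta$. Where $\chi=0$ we have $|g_2|=|\phi+\xi_1|\ge\theta$, so $z_2^2\le\theta^{-2}(g^\top z)^2$. Where $\chi=1$ we use $z_2^2\le|z|^2$. The matrix inequality in (b) therefore holds with
\[
P=I,\qquad\gamma=2C_2/\theta^2,\qquad\mu=\alpha-\lambda_1+\nu-C_2\chi .
\]
By \eqref{nu} and \eqref{chi}, $\int_{t'}^t\mu\ge2\lambda_1(t-t')-C$, as required.

\emph{Step 5: conclusion.} Consider an interval $[0,T]$ on which $|\xi|\le\min\{\delta_0,\theta\}$ and $|e_3|\le d/2$. There Lemma \ref{relay} gives $|\xi|\le C_0(\ee^{-\lambda_1t}|\xi(0)|+h)$. Also
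\[
\dot e_3=-\beta e_3+(y_1y_2-x_1x_2),\qquad|y_1y_2-x_1x_2|\le C|\xi| .
\]
So \eqref{elor} holds on $[0,T]$ with $\lambda=\min\{\lambda_1,\beta/2\}$ and with $C$ independent of $T$. For small $\delta$, the two bounds assumed on $\xi$ and $e_3$ are consequently never attained. Hence \eqref{elor} holds for all $t$, and we may also assume $E\le1/2$.

Finally, \eqref{xi} gives $(p-p^*)|g|^2=g^\top\dot\xi-g^\top J\xi+e_3|g|^2$. After an integration by parts, the integral of the right side over $[t,t+1]$ is $O(\max_{[t,t+1]}E)$. Since $|g|^2=y_1^2/|Y|^2+O(E)$, the sum $\sum_im_i(t)(p_i-p^*)$ obeys the same bound. By \eqref{chi}, $\chi=0$ on at least half of $[t,t+1]$, and there $y_1^2/|Y|^2\ge\theta^2/4$. So $\sum_im_i(t)\ge\theta^2/8$, and \eqref{learn} follows.
\end{proof}

Forward solutions of \eqref{lorenz} are bounded. The theorem therefore covers every orbit off the axis, for all $\sigma$, $\beta$ and $p^*$, once $\kappa$ is large enough. Explicit values follow from a classical bound (cf. \cite{lbk}). For constant $p^*$ and $\beta>1$, the function $V=x_2^2+(x_3-p^*)^2$ satisfies
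\[
\tfrac12\dot V=-V-(\beta-1)(x_3-p^*)^2-\beta p^*(x_3-p^*)\le-V+\frac{(\beta p^*)^2}{4(\beta-1)} .
\]
For $\sigma=10$, $\beta=8/3$ and $p^*>0$, any $Z>4p^*/\sqrt{15}$ is thus admissible after a transient. For the three cases $p^*=28,\,93,\,220$ of \cite{dk}, condition \eqref{kappa} holds with $\kappa=2,\,3,\,5$, respectively. In particular, the chaotic master at $p^*=28$ is followed for all time, for small $h$ and $E(0)$, by a slave that switches between $26$ and $30$ and receives only samples of $x_2+2x_1$.

\begin{corollary}\label{corlor}
For the Lorenz system, Theorem \ref{global} holds without H2, provided that neither the orbit of $x_0$ nor that of $y_0$ converges to the origin.
\end{corollary}

\begin{proof}
The only nonempty compact invariant subset of the axis is the origin. So $\bar x$ and $\bar y$ can be chosen off the axis, and the orbits of $x_0$ and $z_0$ avoid it. Choose $R$, $Z$ and $\kappa$ for a compact neighbourhood $U$ of $K$. In the proof of Theorem \ref{global}, every change of reference occurs near $\bar x$ or $\bar y$, where $E$ is comparable to $|e|$. That proof therefore applies with Theorem \ref{thlor} in place of Theorem \ref{main}(i), after shrinking the balls and increasing $T_1$.
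\end{proof}

For $\sigma=10$, $\beta=8/3$ and $p^*=28$, Tucker \cite{tuck} proved that \eqref{lorenz} has a transitive strange attractor. The corollary applies to any two points of its basin outside the stable manifold of the origin.

\vspace{3mm}
\noindent\emph{Rabinovich--Fabrikant system}

The second system considered in \cite{dk} is
\begin{equation}\label{rf}
\begin{aligned}
\dot x_1&=x_2(x_3-1+x_1^2)+ax_1,\\
\dot x_2&=x_1(3x_3+1-x_1^2)+ax_2,\\
\dot x_3&=-2x_3(p+x_1x_2),
\end{aligned}
\end{equation}
for which $Ax=(0,0,-2x_3)^\top$. Here H2 can be checked without knowing the orbits.

\begin{theorem}\label{thrf}
Let $a\ne0$ and $p^*\in\R$. A compact positively invariant set $K$ of \eqref{rf} satisfies H2 if and only if each equilibrium in $K$ does. In particular, under H1, every such set without equilibria is PS-synchronizable.
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency, we show that a bounded orbit carrying a blind solution $\psi\ne0$ converges to an equilibrium. This is enough: by \eqref{obs}, applied near that equilibrium, $|\psi(t+T)|^2\ge2|\psi(t)|^2$ for large $t$, so $\psi$ is unbounded.

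Write $X=(x_1,x_2)$ and $\dot X=G_0(X)+x_3G_1(X)$, where $G_1=(x_2,3x_1)$. On the invariant plane $x_3=0$ we have $\frac{d}{dt}|X|^2=2a|X|^2$. On the invariant axis $X=0$ we have $\dot x_3=-2p^*x_3$. In both cases bounded orbits converge to equilibria.

On any other orbit, $x_3$ and $X$ never vanish. Blindness then means $\psi_3\equiv0$, so $\Psi=(\psi_1,\psi_2)\ne0$. The third component of \eqref{adj} gives $\Psi\cdot G_1=0$. Differentiating this identity gives $\Psi\cdot G_2=0$, where
\[
G_2=DG_1\,G_0-DG_0\,G_1=\big(4x_1(1-x_1^2)-2x_1x_2^2,\ x_2(6x_1^2-4)\big).
\]
Therefore $\det(G_1,G_2)=-4\Delta$ vanishes along the orbit, where
\[
\Delta=3x_1^2(1-x_1^2)+x_2^2(1-3x_1^2).
\]
For $X\ne0$, the equation $\Delta=0$ means
\begin{equation}\label{arcs}
\tfrac13<x_1^2\le1,\qquad x_2^2=\frac{3x_1^2(1-x_1^2)}{3x_1^2-1}.
\end{equation}
Differentiating $\Delta=0$ along the orbit, we find
\begin{equation}\label{x3}
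\nabla\Delta\cdot G_0+x_3\,\nabla\Delta\cdot G_1=0 .
\end{equation}
On the curve \eqref{arcs},
\[
\nabla\Delta\cdot G_1=6x_1x_2(2-5x_1^2-x_2^2)=-6x_1x_2\,\frac{12x_1^4-8x_1^2+2}{3x_1^2-1}.
\]
This vanishes only at $X=(\pm1,0)$, and there $\nabla\Delta\cdot G_0=-6a\ne0$. Since the orbit is bounded, \eqref{x3} keeps $X$ away from these two points. So $X$ stays in a compact part of one of the four arcs \eqref{arcs} with $x_2\ne0$. On that arc, \eqref{arcs} and \eqref{x3} express $x_2$ and $x_3$ as smooth functions of $x_1$. Hence $x_1$ solves a smooth autonomous scalar equation and is monotone. The orbit converges, and its limit is an equilibrium.
\end{proof}

Theorems \ref{main} and \ref{global} thus apply to every cycle of \eqref{rf} with $a\neq0$, stable or not, including the cases $(a,p^*)=(0.1,1.035)$ and $(-1,-0.1)$ of \cite{dk}. They also apply to every chaotic attractor that contains no equilibrium.

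\section{Conclusion}

Choosing the switches by a sign rule turns the PS algorithm into a method of complete synchronization, valid for all time and with the optimal error $O(h)$. It works for almost every system of the form \eqref{ivp}, and for the chaotic Lorenz motion left open in \cite{dk}. The price is one measurement of the master per step. In general this is the full state, and the rule uses the matrix $P$; for the Lorenz system one scalar suffices. The steering stage of Theorem \ref{global} and Corollary \ref{corlor} uses the model, including $p^*$. We have not computed the admissible step size or the constants in the estimates. Doing so for the classical Lorenz parameters, and finding a global rule that does not use $p^*$, remain open tasks.

\end{document}
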